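\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\bR}{\mathbf R}
\newcommand{\CD}{\mathcal D}
\newcommand{\CK}{\mathcal K}
\newcommand{\CW}{\mathcal W}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{On the sum over discs and exact open-closed duality\\ in the $c=1$ string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, within the matrix model description of two-dimensional string theory, that the sum over disc insertions of decaying ZZ-branes converges and gives the exact brane amplitudes. This holds at any string coupling, for any number of branes and holes, with tunnelling included and the infrared cutoff removed. The sum also converges at every fixed genus, as conjectured by Teschner. We use the same method to shift the cosmological constant by a gas of branes and, in the unitary one-sided theory, to express the S-matrix of the solitonic sectors through that of the closed strings.
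\end{abstract}

\section{Introduction}

Two-dimensional string theory is one of the few settings in which open-closed duality can be examined quantitatively. Its matrix model is a theory of free fermions. Closed strings are particle-hole pairs, and a single fermion above the Fermi sea is a decaying ZZ-brane \cite{MV,KMS,MTV}. One expects that each world-sheet boundary can be replaced by an on-shell closed string, so that the sum over boundaries produces a new closed string background.

Teschner \cite{T} exhibited this mechanism for the emission of closed strings from one brane. His identity between the fermionic amplitude and the sum over discs is an equality of asymptotic series in $g_s=\mu^{-1}$. It discards tunnelling and holds up to terms of order $1/y$, where $y$ is an infrared cutoff. He conjectured that the sum over discs converges at fixed genus, and checked this for one outgoing string at tree level \cite[\S5.3, Remark 2]{T}. He also noted that his construction does not shift $\mu$.

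Our aim is to make the duality exact. We show that the sum over discs converges absolutely at finite $\mu$, for arbitrary complex weights of the discs. For physical weights it equals the brane amplitude, with no perturbative or non-perturbative remainder (Theorem 1). Any number of branes, holes and closed strings may be present, on either side of the potential. We then obtain the shift of $\mu$ (Theorem 2), prove the fixed genus conjecture with a factorial bound (Theorem 3), and sum the discs for brane-to-brane scattering (Theorem 4).

The main idea is to let the disc act on observables. It does not create a normalizable state, but its commutator with a fermion bilinear is infrared finite. The exponential of this commutator is conjugation by a fractional integral in the energy, whose order is the number of branes. A fractional integral is an entire function of its order, and this is why the sum converges.

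Decaying branes were also treated as coherent states of closed strings in \cite{GK,BSVY,AJ}, and fermionic amplitudes with several branes appear in \cite{BSVY}. The replacement of boundaries by closed strings was derived for D-branes in imaginary time in \cite{GIR,BR}. Later work on the $c=1$ S-matrix has concentrated on D-instantons \cite{BRY,Sen} and on the vacuum amplitudes \cite{CER,CWYZ}. To our knowledge the convergence and exactness of the sum over discs have remained open. The action of vertex operators on free fermions that we use is standard \cite{AZ}, as is the description of charged sectors by automorphisms of the observables \cite{BMT}. The new step is the control of this action for arbitrary weights and without cutoff, on a class of observables that contains the exact out-fields.

\section{Strings, branes and discs in the fermionic theory}

This section fixes the definitions. All proofs are in the appendices.

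\subsection{Reflection of the fermions}\label{refl}

Let $\ep$ be the energy above the Fermi level. The in-oscillators $c_\alpha(\ep)$, $c^\dagger_\alpha(\ep)$ carry a channel index $\alpha\in\{{\rm R},{\rm L}\}$ for the two sides of the potential. In the vacuum $|\mu\rangle$ the levels $\ep<0$ are filled, and $\vev{\cdots}$ denotes its expectation value. The out-oscillators are $\bR(\ep)c(\ep)$, where \cite{MPR,T}
\begin{equation}
\bR=\begin{pmatrix}\rho&\theta\\ \theta&\rho\end{pmatrix},\qquad
\rho(\ep)=\frac{e^{\pi(\mu-\ep)/2}}{\sqrt{2\pi}}\,\Gamma\big(\tfrac12+i(\mu-\ep)\big),\qquad
\theta(\ep)=-ie^{\pi(\ep-\mu)}\rho(\ep).
\end{equation}
We call this the two-sided theory. It is the theory used in \cite{T}, and it describes the type 0B string \cite{0B}. We also allow one-sided theories, with a single channel and scalar $\bR$. A wall at the top of the potential gives the unitary choices $\bR=\rho\pm\theta$ \cite{MPR}. The completion proposed in \cite{BRY} has $\bR=\rho$.

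\subsection{Observables}

For a matrix-valued kernel $k$ put
\begin{equation}
X[k]=\int d\ep\,d\ep'\,:\!c^\dagger(\ep)\,k(\ep,\ep')\,c(\ep')\!:\,.
\end{equation}
Let $\CK_m$ be the Fr\'echet space of smooth kernels that satisfy
\begin{equation}\label{K}
|\pa^\beta k(\ep,\ep')|\le C_{\beta,n}\,(1+|\ep|+|\ep'|)^m\,\big(1+(\ep'-\ep)_+\big)^{-n}
\qquad\text{for all }\beta,n,
\end{equation}
where $x_\pm=\max(\pm x,0)$. These kernels may grow polynomially, but they decay rapidly in the amount $\ep'-\ep$ by which they lower the energy. An \emph{observable} is a polynomial in operators $X[k]$ with $k\in\bigcup_m\CK_m$.

The closed string operators are $a^\alpha_{\rm in}(\om)=\int d\ep:\!c^\dagger_\alpha(\ep)c_\alpha(\ep+\om)\!:$ and their out-counterparts. They annihilate strings for $\om>0$, and $[a(\om),a(\om')]=\om\,\delta(\om+\om')$. After smearing with $f\in C_c^\infty(\mathbb R\setminus\{0\})$ their kernels are
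\begin{equation}\label{strings}
f(\ep'-\ep)\,\Pi_\alpha,\qquad f(\ep'-\ep)\,\bR(\ep)^{-1}\Pi_\alpha\bR(\ep'),
\end{equation}
where $\Pi_\alpha$ projects on channel $\alpha$. Both lie in $\CK_1$, by Stirling's formula in the strip $|{\rm Im}\,\ep|\le\frac14$ and Cauchy's estimate. The vacuum correlators of these operators are the exact closed string amplitudes. We omit the leg phases, which cancel between a disc and the leg attached to it.

\subsection{Brane states}

Branes and holes are created by
\begin{equation}\label{Psi}
\Psi^+_\alpha(t)=\int d\ep\,e^{i\ep t}c^\dagger_\alpha(\ep),\qquad
\Psi^-_\alpha(t)=\int d\ep\,e^{-i\ep t}c_\alpha(\ep),\qquad
\vev{\Psi^\pm_\alpha(t)\Psi^\mp_\alpha(t')}=\frac1{i(t-t')}.
\end{equation}
For real $t$, $\Psi^+_{\rm R}(t)|\mu\rangle$ is the decaying brane of \cite{T}, with rolling tachyon parameter $\sin\pi\kappa=\sqrt\mu\,e^{-t}$. For ${\rm Im}\,t>0$ the state is normalizable. The approximate vacuum of \cite{T} is proportional to $\Psi^+_{\rm R}(iy)|\mu\rangle$.

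A \emph{configuration} $T$ is a finite list of triples $(z_j,t_j,\alpha_j)$ with weights $z_j\in\mathbb C$ and ${\rm Im}\,t_j\ge0$. Its total weight in channel $\alpha$ is $Z_\alpha$. We call $T$ \emph{physical} if all $z_j=\pm1$ and the times within each channel are distinct. In that case
\begin{equation}
|T\rangle=\prod_j\Psi^{z_j}_{\alpha_j}(t_j)\,|\mu\rangle ,
\end{equation}
the product being defined by Wick's theorem with the contraction (\ref{Psi}). The states with all ${\rm Im}\,t_j>0$ span a dense subspace of the Fock space. A primed configuration $T'$ will label a bra, and for it we always require ${\rm Im}\,t_j'>0$.

\subsection{Disc insertions}

The disc one-point function of a brane at time $t$ is $e^{i\om t}$ \cite{KMS,T}. The discs of $T$ and $T'$ are therefore represented by
\begin{equation}
\begin{aligned}
B_\La&=\sum_jz_j\int_0^\infty\frac{d\om}{\om}\big(e^{i\om t_j}-e^{-\La\om}\big)\,a^{\alpha_j}_{\rm in}(-\om),\\
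\bar B_\La&=\sum_jz'_j\int_0^\infty\frac{d\om}{\om}\big(e^{-i\om\bar t'_j}-e^{-\La\om}\big)\,a^{\alpha'_j}_{\rm in}(\om),
\end{aligned}
\end{equation}
where $\La$ is an infrared cutoff. The $d$-disc contribution to an observable $A$ is defined by the formal series
\begin{equation}\label{Ddef}
\sum_{d\ge0}\la^d\,\CD^\La_d(A)=\frac{\vev{e^{\la\bar B_\La}A\,e^{\la B_\La}}}{\vev{e^{\la\bar B_\La}e^{\la B_\La}}}.
\end{equation}
The denominator removes the annuli that are disconnected from $A$. If $T'$ is empty, then $\CD_d^\La(A)=\vev{AB_\La^d}/d!$. For a product of closed string operators this is a vacuum amplitude with $d$ extra incoming legs, each attached to a disc, as in \cite[\S5.3]{T}.

\section{Exact open-closed duality}

\subsection{The sum over discs}

\noindent\textbf{Theorem 1.} \emph{Consider any of the theories of \S\ref{refl}, at any real $\mu$, and let $A$ be an observable.}

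(i) \emph{For arbitrary $T,T'$ the limits $\CD_d(A)=\lim_{\La\to\infty}\CD_d^\La(A)$ exist, and $\sum_d\la^d\CD_d(A)$ converges absolutely for every $\la\in\mathbb C$.}

(ii) \emph{If $T,T'$ are physical and $Z_\alpha=Z'_\alpha$ for each $\alpha$, then $\langle T'|T\rangle\ne0$ and}
\begin{equation}\label{main}
\boxed{\;\frac{\langle T'|A|T\rangle}{\langle T'|T\rangle}=\sum_{d=0}^\infty\CD_d(A).\;}
\end{equation}

(iii) \emph{If in addition $t'_j=iyb_j$ with fixed $b_j>0$, then the discs of $T'$ decouple as $y\to\infty$. With an error $O(1/y)$ before the limit,}
\begin{equation}\label{main2}
\boxed{\;\lim_{y\to\infty}\frac{\langle T'|A|T\rangle}{\langle T'|T\rangle}
=\sum_{d=0}^\infty\frac1{d!}\lim_{\La\to\infty}\vev{A\,B_\La^d}.\;}
\end{equation}

The proof in appendix A gives the sum in closed form. Let $E^\la$ be the diagonal matrix of fractional integrals
\begin{equation}\label{E}
(E^\la)_{\alpha\alpha}=\prod_{j:\,\alpha_j=\alpha}(\pa_\ep-it_j)^{-\la z_j}\prod_{j:\,\alpha'_j=\alpha}(i\bar t'_j-\pa_\ep)^{\la z'_j}.
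\end{equation}
Summing over discs then amounts to the substitution
\begin{equation}\label{shift}
X[k]\;\longmapsto\;X[E^{-\la}kE^{\la}]+\gamma_\la(k)
\end{equation}
inside vacuum correlators, where $\gamma_\la(k)$ is the number defined in (\ref{gamma}). This is the exact shift of the background. For $\la=1$ and $\om>0$ it sends $a^\alpha_{\rm in}(\om)$ to $a^\alpha_{\rm in}(\om)+\sum_{\alpha_j=\alpha}z_je^{i\om t_j}$.

\medskip\noindent\textbf{Remarks}

\noindent\textbf{1.} The amplitudes of \cite{T} are the case of (\ref{main2}) with one brane and $A=\prod_ia^{\rm R}_{\rm out}(\om_i)$, $\om_i>0$. Here $A$ lowers the energy of the fermion by $\om=\sum_i\om_i$, and the bra evaluates its wave function at $\ep=0$. In the two-sided theory the left side is thus $\rho^*(0)\rho(\om)e^{i\om t}$, the ``open string picture'' of \cite{T}. Theorem 1 says that the ``closed string picture'' converges to exactly this number.

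\noindent\textbf{2.} Tunnelling of the brane itself is included. Write $\psi^\dagger[u]=\int u\cdot c^\dagger$ and $\psi[v]=\int v\cdot c$. Take one brane in each of $T,T'$, and $A=\psi^\dagger[u]\psi[v]$ with $u,v\in C_c^\infty$ and $u$ supported in $\ep>0$. Then $\langle T'|\psi^\dagger[u]\propto\langle\mu|$, and $v$ may describe an outgoing brane on either side of the potential.

\noindent\textbf{3.} The sum is continuous in the times. A stack of $N$ coincident branes, obtained as a limit of distinct ones, is therefore described by the weight $z=N$.

\noindent\textbf{4.} There is no conflict with the superselection rule of \cite{T}. The vector $e^{B_\La}|\mu\rangle$ has no limit in Fock space when some $Z_\alpha\ne0$. Equation (\ref{main}) is an identity between functionals on the observables.

\subsection{The one-point function}

Let $T=\{(z,t,{\rm R})\}$ and let $T'$ be empty. For $\om>0$ put $\Phi(q)=[\bR(-q)^{-1}]_{{\rm R}\alpha}[\bR(\om-q)]_{\alpha{\rm R}}$. We show in \S\ref{oneptproof} that
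\begin{equation}\label{onept}
\boxed{\;\sum_{d}\CD_d\big(a^\alpha_{\rm out}(\om)\big)=-\frac{e^{i\om t}}{\om}\oint\frac{dq}{2\pi i}\Big(1-\frac\om q\Big)^{z}\,\Phi(q),\;}
\end{equation}
where the contour runs counterclockwise closely around $[0,\om]$. The $d$-disc term is obtained by replacing $(1-\om/q)^z$ with $z^d\log^d(1-\om/q)/d!$. For $z=1$ the cut becomes a pole and the sum is $\Phi(0)e^{i\om t}$. For $\alpha={\rm L}$ this equals $\theta^*(0)\theta(\om)e^{i\om t}$, an effect of order $e^{-2\pi\mu}$ that no order of the genus expansion can see.

As a check, take $\alpha={\rm R}$ and $z=1$, and remove the phase $\mu^{-i\om}e^{i\om t}$. Then $\Phi(0)$ becomes $1+i\om^2/2\mu+O(\mu^{-2})$. The correction must come from two discs. Inserting the tree amplitude $i\om\om_1\om_2/\mu$ with $\om_1+\om_2=\om$ gives $\frac12\int_0^\om d\om_1\,i\om/\mu=i\om^2/2\mu$, as required.

\subsection{Shifting the cosmological constant}

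Let $|N,y\rangle$ be the normalized state with $N$ branes at time $iy$ in each channel. They occupy the wave functions $\ep^je^{-y\ep}$, $0\le j<N$. By Remark 3, expectation values in this state are convergent sums over discs.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $A$ be a product of smeared in- and out-strings, and let $\nu>0$. If $N\to\infty$ with $y=2N/\nu$, then $\langle N,y|A|N,y\rangle$ converges to the corresponding exact vacuum amplitude with cosmological constant $\mu-\nu$.}

\medskip
The reason is that $E^1$ is now $\big((y-\pa_\ep)/(y+\pa_\ep)\big)^N$, which tends to the translation $e^{-\nu\pa_\ep}$. The proof is in \S\ref{gas}.

\section{Convergence at fixed genus}

A fixed genus collects terms from infinitely many orders in $1/\mu$, so its convergence does not follow from Theorem 1. We work on the right of the potential, with $T'$ empty, and put $\zeta=\sum_j|z_j|$. Let $\CD_d^c$ be the connected $d$-disc amplitude for $n\geq1$ closed string operators, each of them in or out, with energies $0<|\om_i|\le\Omega$.

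The theories of \S\ref{refl} share one genus expansion, obtained from the large $\mu$ expansion of $\rho$. After removing a phase $\mu^{-i\om_i}$ for each out-operator, the genus $g$ part of an amplitude with $n+d$ legs is its term of order $\mu^{2-2g-n-d}$ \cite{MPR}. We denote the coefficient of this power in $\CD_d^c$ by $\CD_{g,d}$.

\medskip\noindent\textbf{Theorem 3.} \emph{Put $b=4n(2n+1)\Omega$. There is a constant $C=C(g,n,\Omega)$ such that for all $d\ge1$}
\begin{equation}\label{genus}
\boxed{\;|\CD_{g,d}|\le C\,\frac{(b\zeta)^d}{d!}.\;}
\end{equation}
\emph{Hence $\sum_d\mu^{-d}\CD_{g,d}$ converges for every genus and all values of $z_j/\mu$. In the one-sided theories the exact terms obey $|\CD_d^c|\le C'(b\zeta/r)^d/d!$ for $d\geq1$. Here $r>0$ is any number smaller than the distance from $[-(n+2)\Omega,(n+2)\Omega]$ to the zeros and poles of $\bR$, and $C'$ is independent of $d$ and $T$.}

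\medskip
This proves the conjecture of \cite{T}, and extends it to incoming strings and to arbitrary configurations of branes. No smearing in the energies is needed. The proof is in appendix B.

\section{The S-matrix of the solitonic sectors}

So far all discs were attached to in-fields. We now attach those of $T'$ to out-fields. Consider a one-sided theory with unitary $\bR$. Its S-operator fixes $|\mu\rangle$ and multiplies particles by $\bR(\ep)$ and holes by $\bR(\ep)^{-1}$. Define
\begin{equation}
\mathcal S_\La(\la)=\frac{\vev{e^{\la\bar B_\La}\,S\,e^{\la B_\La}}}{\vev{e^{\la\bar B_\La}e^{\la B_\La}}}.
\end{equation}
The Taylor coefficients involve only the closed string S-matrix, with every leg ending on a disc. Let $P$ be the projection on $\ep<0$. Let $V(\ep)$ equal $\bR(\ep)/\bR(0)-1$ for $\ep>0$ and $1-\bR(0)/\bR(\ep)$ for $\ep<0$.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $T,T'$ have the same total weight $Z$, and let all ${\rm Im}\,t_j>0$. As $\La\to\infty$, $\mathcal S_\La$ converges locally uniformly to the entire function}
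\begin{equation}\label{det}
\mathcal S(\la)=\det\big(1+(E^\la PE^{-\la}-P)\,V\big).
\end{equation}
\emph{In particular each term of the disc expansion is infrared finite and the expansion converges. For physical $T,T'$,}
\begin{equation}\label{Smat}
\boxed{\;\langle T'|S|T\rangle=\bR(0)^Z\,\langle T'|T\rangle\;\mathcal S(1).\;}
\end{equation}

Since the states $|T\rangle$ span a dense subspace, this gives the S-matrix of every solitonic sector as a convergent sum of closed string amplitudes, up to the constant phase $\bR(0)^Z$. The proof is in appendix C.

\medskip\noindent\textbf{Remark.} Theorem 4 fails in the two-sided theory. For one brane on the right in each of $T,T'$, the coefficient of $\la^2$ in $\mathcal S_\La$ is
\[
\int_0^\infty\frac{d\om}{\om^2}(e^{i\om t}-e^{-\La\om})(e^{-i\om\bar t'}-e^{-\La\om})\int_0^\om dq\,\big(\rho(\om-q)\rho^*(-q)-1\big)=-|\theta(0)|^2\log\La+O(1).
\]
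This divergence is caused by tunnelling at the Fermi level, like those studied in \cite{DRSVW,Sen}. Theorem 1 avoids it by keeping all discs on the in-fields.

\section{Comparison with the world-sheet description}

Our theorems are statements about the fermionic theory. Reading $\CD_{g,d}$ as an integral over surfaces with $g$ handles and $d$ boundaries requires two further inputs, which we have not derived. One is the duality for closed string vacuum amplitudes, for which there is now extensive evidence \cite{CER,CWYZ}. The other is the replacement of a ZZ boundary by the on-shell insertion $B$, argued for in \cite[\S5.1]{T}.

Granting these, the two topological sums behave very differently. The sum over handles is asymptotic and needs a non-perturbative completion. The sum over boundaries converges, and by (\ref{main2}) it needs no completion of its own. Every non-perturbative effect in these brane amplitudes is already contained in the closed string vacuum amplitudes.

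\appendix

\section{Proof of Theorems 1 and 2}

\subsection{Wick integrals}

\noindent\textbf{Claim A1:} \emph{Let $T,T'$ be physical or empty. The Wick expansion of $\langle T'|X[k_1]\cdots X[k_n]|T\rangle$ converges absolutely. It is continuous in the $k_i\in\CK_m$ and in the times. Convergence requires only the bounds (\ref{K}) with $\beta=0$.}

\smallskip\noindent\textbf{Proof:} Each line of a Wick diagram is a particle or hole that is present at some intermediate stage. Its energy $|\ep|$ is at most the total excitation energy at that stage. This in turn is at most the energy absorbed by the bra plus the sum of the amounts $(\ep'-\ep)_+$ by which the operators lower the energy. The integrand decays faster than any power in each of these quantities, and otherwise grows polynomially. Dominated convergence gives the claim. \hfill$\square$

\smallskip
For such kernels Wick's theorem also gives
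\begin{equation}\label{comm}
\begin{gathered}
[X[k],X[l]]=X[kl-lk]+\chi(k,l),\\
\chi(k,l)=\int_0^\infty\!\!\int_0^\infty dp\,dq\;{\rm tr}\big(k(-q,p)\,l(p,-q)-l(-q,p)\,k(p,-q)\big).
\end{gathered}
\end{equation}

\subsection{Fractional integration}

We identify a distribution $w(s)$ with the operator whose kernel is $w(\ep-\ep')$. Its symbol is $\hat w(x)=\int ds\,e^{-isx}w(s)$, so that $\pa=\pa_\ep$ has symbol $ix$. Let $\CW_m$ be the space of functions with $\int ds\,|w(s)|(1+|s|)^{-m}(1+s_-)^n<\infty$ for all $n$.

\smallskip\noindent\textbf{Claim A2:} \emph{The products $wk$ and $kw$ are continuous maps $\CW_{m'}\times\CK_m\to\CK_{2m+m'}$.}

\smallskip\noindent\textbf{Proof:} Put $a=\ep'-\ep$ and $\ell=1+|\ep|+|\ep'|$. The two products integrate $w(s)$ against $k(\ep-s,\ep')$ and $k(\ep,\ep'+s)$. These functions and their derivatives are bounded by $C_N\ell^m(1+|s|)^m(1+(a+s)_+)^{-N}$. Now use
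\[
1+|s|\le\ell\,(1+(a+s)_+)(1+s_-),\qquad 1+a_+\le(1+(a+s)_+)(1+s_-),
\]
with $N=m+m'+n$. The integrand is then at most a constant times
\[
\ell^{2m+m'}(1+a_+)^{-n}\,|w(s)|(1+|s|)^{-m'}(1+s_-)^N.\tag*{$\square$}
\]

The factors in (\ref{E}) are defined by the Riemann-Liouville distributions
\[
(\pa-it)^{-z}=J_{z,t}(s)=\frac{s_+^{z-1}e^{its}}{\Gamma(z)},\qquad
(i\bar t'-\pa)^{-z}=\frac{s_-^{z-1}e^{i\bar t's}}{\Gamma(z)},
\]
continued analytically in $z$.

\smallskip\noindent\textbf{Claim A3:} \emph{Fix $m$ and a bounded set of values of $z$. There is an $m'$ such that left and right multiplication by these distributions map $\CK_m$ continuously to $\CK_{m'}$. The result is holomorphic in $z$, and continuous in $t,t'$ for ${\rm Im}\,t\ge0$, ${\rm Im}\,t'>0$. As maps between these spaces, and uniformly in $z$,}
\begin{equation}\label{dec}
(1\pm\pa/\La)^z=1+O(1/\La).
\end{equation}

\noindent\textbf{Proof:} Choose an integer $M>1+\sup|z|$. Then $J_{z,t}=(\pa-it)^MJ_{z+M,t}$, and $J_{z+M,t}$ is a holomorphic family in $\CW_{2M+1}$ that is continuous in $t$. Derivatives act continuously on $\CK_m$, so Claim A2 applies. The second distribution is treated in the same way, using its exponential decay for $s\to-\infty$.

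Next, $(1+\pa/\La)^z=(1+\pa/\La)^Mw_\La$, where $w_\La=\La^{M-z}J_{M-z,i\La}$ has integral one. Thus $w_\La=\delta-\pa v_\La$ with $v_\La(s)=\Theta(s)\int_s^\infty w_\La$. This is an exponentially decaying function of $\La s$, so it is $O(1/\La)$ in $\CW_0$. The other sign follows by reflection. \hfill$\square$

\subsection{Summation of the discs}

Define the diagonal matrix
\begin{equation}
h(s)=\frac{\Theta(s)}s\sum_jz_j\Pi_{\alpha_j}e^{ist_j}+\frac{\Theta(-s)}s\sum_jz'_j\Pi_{\alpha'_j}e^{is\bar t'_j}.
\end{equation}
Let $h_\La$ and $E^\la_\La$ be the objects $h$ and $E^\la$ for the configurations $T,T'$ enlarged by $(-Z_\alpha,i\La,\alpha)$ and $(-Z'_\alpha,i\La,\alpha)$ respectively. Then $h_\La$ is bounded, lies in $\CW_1$, and satisfies $B_\La-\bar B_\La=X[h_\La]$. Since $[\bar B_\La,B_\La]$ is a number, (\ref{Ddef}) is equivalent to
\begin{equation}\label{der}
\CD^\La_d(A)=\frac1{d!}\vev{\delta_\La^dA},\qquad\delta_\La A=[A,X[h_\La]].
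\end{equation}
Frullani's integral shows that the symbol of $E_\La^\la$ is $\exp(\la\hat h_\La)$. If some $t_j$ is real, the symbols are to be taken on a line slightly below the real $x$-axis. Hence $\frac d{d\la}E^\la_\La=h_\La E^\la_\La$.

For $k\in\CK_m$ define
\begin{equation}\label{gamma}
k_\la=E^{-\la}kE^\la,\qquad\gamma_\la(k)=\int_0^\la d\sigma\,\chi(k_\sigma,h),\qquad X(\la)=X[k_\la]+\gamma_\la(k),
\end{equation}
and define $X_\La(\la)$ in the same way with the cutoff. The integral $\chi(k,h)$ converges because the singularity of $h(\pm(p+q))$ is $1/(p+q)$, which is integrable on the quadrant. By Claim A3, $k_\la$ and $\gamma_\la$ are entire in $\la$. By (\ref{comm}), $\frac d{d\la}X_\La(\la)=\delta_\La X_\La(\la)$.

Let $A=X[k_1]\cdots X[k_n]$, and put
\begin{equation}
F_\La(\la)=\vev{X_{1,\La}(\la)\cdots X_{n,\La}(\la)},\qquad F(\la)=\vev{X_1(\la)\cdots X_n(\la)}.
\end{equation}
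Both functions are entire by Claim A1. Since $\delta_\La$ is a derivation, the Taylor coefficients of $F_\La$ are the numbers (\ref{der}).

To remove the cutoff, write $Z={\rm diag}(Z_\alpha)$ and
\[
E_\La^\la=\La^{\la(Z-Z')}\,(1+\pa/\La)^{\la Z}\,(1-\pa/\La)^{-\la Z'}\,E^\la .
\]
The first factor has no limit in general, but it is a constant diagonal matrix. It cancels from the Wick expansion, which consists of traces. It cancels from $\chi(k_\sigma,h_\La)$ because $h_\La$ is diagonal. The next two factors are $1+O(1/\La)$ by (\ref{dec}). Finally $\chi(k,h_\La-h)=O(1/\La)$, because $\iint dp\,dq\,e^{-\La(p+q)}/(p+q)=1/\La$.

Thus $F_\La=F+O(1/\La)$ uniformly on compact sets. By Cauchy's formula the Taylor coefficients converge to those of the entire function $F$. This proves (i) and (\ref{shift}). It also shows that $F$ is continuous in the kernels and in the times.

Triples of $T'$ with $t'_j=iyb_j$ have the same form as the cutoff terms, with $\La$ replaced by $yb_j$. The same estimate shows that deleting them changes $F(1)$ by $O(1/y)$. So (iii) follows from (ii).

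\subsection{Identification of the sum}\label{ident}

Both sides of (\ref{main}) are continuous in the times and kernels. We may therefore assume ${\rm Im}\,t_j>0$. We may also assume that each kernel has the form $k(\ep,\ep')=u(\ep)v(\ep')^{\rm T}$ with $u,v\in C_c^\infty$, since finite sums of such kernels are dense in $\CK_m$ for the topology of $\CK_{m+1}$.

Then $X[k]=\psi^\dagger[u]\psi[v]-v\cdot Pu$, where the dot includes integration over $\ep$. The kernel $k_\la$ has the same form, with the Schwartz functions $u_\la=E^{-\la}u$ and $v_\la=vE^\la$. With the cutoff in place,
\[
\frac d{d\la}\,v_\la\cdot Pu_\la=v_\la\cdot(h_\La P-Ph_\La)u_\la=\chi(k_\la,h_\La).
\]
Integrating and letting $\La\to\infty$, we obtain
\begin{equation}\label{rank1}
\gamma_\la(k)=v\cdot(E^\la PE^{-\la}-P)u,\qquad X(\la)=\psi^\dagger[u_\la]\psi[v_\la]-v\cdot Pu .
\end{equation}
Now $\psi^\dagger[u]=\int\frac{dx}{2\pi}\,\hat u(x)\cdot\Psi^+(x)$ and $\psi[v]=\int\frac{dx}{2\pi}\,\hat v(-x)\cdot\Psi^-(x)$. So $F(1)$ is the vacuum correlator after the substitution
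\begin{equation}\label{subst}
\Psi^\pm_\alpha(x)\mapsto\hat E_\alpha(x)^{\mp1}\Psi^\pm_\alpha(x),\qquad
\hat E_\alpha(x)=\prod_{\alpha_j=\alpha}\big(i(x-t_j)\big)^{-z_j}\prod_{\alpha'_j=\alpha}\big(i(\bar t'_j-x)\big)^{z'_j}.
\end{equation}

For the left side of (\ref{main}) we use Cauchy's determinant formula. In one channel, with $q_i=\pm1$ and $\sum_iq_i=0$, it reads
\begin{equation}\label{cauchy}
\vev{\Psi^{q_1}(x_1)\cdots\Psi^{q_n}(x_n)}=\prod_{i<j}\big(i(x_i-x_j)\big)^{q_iq_j}.
\end{equation}
The bra $\langle T'|$ consists of the fields $\Psi^{-z'_j}(\bar t'_j)$. Hence $\langle T'|T\rangle\neq0$. If further fields are inserted between $\langle T'|$ and $|T\rangle$, the product (\ref{cauchy}) splits into $\langle T'|T\rangle$, the vacuum correlator of the inserted fields, and one factor $\hat E_\alpha(x)^{-q}$ for each inserted $\Psi^q_\alpha(x)$.

With two channels, both sides vanish unless the inserted fields are neutral in each channel. Their number in each channel is then even, so separating the channels produces no relative sign. The result is exactly the substitution (\ref{subst}), which proves (ii). \hfill$\square$

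\subsection{Proof of (\ref{onept})}\label{oneptproof}

Here $E^1=J_{z,t}$ in the right channel, and the sum equals $\gamma_1(k)$. First let $-1<z<0$ and ${\rm Im}\,t>0$. Since $J_{z,t}$ is supported in $s\ge0$, the distribution $J_{z,t}PJ_{-z,t}u$ agrees with $u$ for $\ep<0$. At $\ep=p>0$ it equals $\int_0^\infty dq\,K(p,q)u(-q)$, where
\[
K(p,q)=\frac{e^{it(p+q)}}{\Gamma(z)\Gamma(-z)}\int_0^qds\,(p+q-s)^{z-1}s^{-z-1}
=\frac{\sin\pi z}\pi\Big(\frac pq\Big)^z\frac{e^{it(p+q)}}{p+q}.
\]
There is no contact term at $\ep=0$, because the distribution is $\pa-it$ applied to the continuous function $J_{z+1,t}PJ_{-z,t}u$. (For imaginary $t$, $K$ is a block of the $L$-operator of the Whittaker kernel \cite{BO}.)

By (\ref{rank1}) and density, $\gamma_1(k)=\iint dp\,dq\,K(p,q)\,k_{\rm RR}(-q,p)$. For the out-kernel (\ref{strings}) this is the smeared form of
\[
\frac{e^{i\om t}}\om\,\frac{\sin\pi z}\pi\int_0^\om dq\,\Big(\frac{\om-q}q\Big)^z\Phi(q),
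\]
which is (\ref{onept}) with the contour collapsed onto the cut. Both sides of (\ref{onept}) are entire in $z$ and continuous in $t$, so the formula holds in general. \hfill$\square$

\subsection{Proof of Theorem 2}\label{gas}

The expectation value is $F(1)$ with $h(s)=Ne^{-y|s|}/s$. The symbol of $E^\sigma$ is
\[
\phi_{N,\sigma}(x)=\exp\big(-i\sigma\nu y\arctan(x/y)\big).
\]
For real $|\sigma|\le1$, this function and each of its derivatives are bounded uniformly in $N$, and converge locally uniformly to those of $e^{-i\sigma\nu x}$. Hence $\phi_{N,\sigma}(x)/(1+ix)^2$ converges in $L^1$ together with all its derivatives. It follows that $E^\sigma=(1+\pa)^2w_{N,\sigma}$, with $w_{N,\sigma}$ convergent in $\CW_0$ uniformly in $\sigma$. Claim A2 gives
\[
k_\sigma(\ep,\ep')\longrightarrow k(\ep+\sigma\nu,\ep'+\sigma\nu).
\]
The positive measure $Ne^{-y(p+q)}dp\,dq/(p+q)$ has mass $\nu/2$ and concentrates at the origin. Therefore $\gamma_1(k)\to\int_0^\nu d\ep\;{\rm tr}\,k(\ep,\ep)$, which vanishes for the kernels (\ref{strings}). Since $\bR$ depends only on $\ep-\mu$, translating these kernels by $\nu$ replaces $\mu$ with $\mu-\nu$. Claim A1 completes the proof. \hfill$\square$

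\section{Proof of Theorem 3}

\subsection{A bound on the $d$-disc term}

There is now one channel, $h$ is supported in $s>0$, and $|s\,h(s)|\le\zeta$. Let $(\tau_\om u)(\ep)=u(\ep+\om)$. A string of energy $\om$ has the kernel $k=\tau_\om U$, where $U$ is multiplication by $1$ for an in-operator and by $\bR(\ep)/\bR(\ep-\om)$ for an out-operator.

We have $[U,\tau_{-s}]=\tau_{-s}\Delta_sU$, with $\Delta_sU(\ep)=U(\ep+s)-U(\ep)$. The coefficient of $\la^d$ in $k_\la$ is therefore
\begin{equation}\label{kd}
k^{(d)}=\frac1{d!}\int_{s_i>0}\prod_{i=1}^dds_i\,h(s_i)\;\tau_{\om-\sum_is_i}\,\Delta_{s_1}\cdots\Delta_{s_d}U .
\end{equation}
Since $|\Delta_{s_1}\cdots\Delta_{s_d}U|\le s_1\cdots s_d\sup|\pa^dU|$, dominated convergence justifies the removal of the cutoff in this formula.

None of these kernels lowers the energy by more than $\Omega$. All energies in the Wick expansion thus lie in $I=[-n\Omega,n\Omega]$. Put
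\[
W=(2n+1)\Omega,\qquad M_d=\frac1{d!}\sup_{|\ep|\le(n+1)\Omega}|\pa^dU(\ep)|.
\]
For $\ep,\ep'\in I$ the integral (\ref{kd}) runs over the simplex $\sum_is_i=\om+\ep-\ep'\le W$. For $d\ge1$ this gives
\begin{equation}\label{kbound}
|k^{(d)}(\ep,\ep')|\le M_d\,\frac{\zeta^dW^{d-1}}{(d-1)!}.
\end{equation}

For $n\ge2$, $\CD_d^c$ is a sum over $d_1+\dots+d_n=d$ and over the $(n-1)!$ Wick cycles. Each cycle is a trace over $I$ of the kernels $k_i^{(d_i)}$, separated by $P$ or $1-P$. A factor with $d_i=0$ is a shift times a function bounded by $M_0$. At least one factor has $d_i\ge1$, and each such factor brings one integration over $I$, whose length is less than $W$. Using $d_i\le2^{d_i}$ we find
\begin{equation}\label{cyc}
|\CD_d^c|\le(n-1)!\sum_{d_1+\dots+d_n=d}\;\prod_{i=1}^nM^{(i)}_{d_i}\frac{(2W\zeta)^{d_i}}{d_i!}.
\end{equation}
For $n=1$ we have $\CD_d^c=\chi(k^{(d-1)},h)/d$. This is at most $\zeta M_0$ for $d=1$. For $d\ge2$ it is at most $\zeta\Omega\sup|k^{(d-1)}|/d$. So (\ref{cyc}) holds again, up to a constant depending on $\Omega$, with $M_{d-1}$ in place of $M_d$.

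In a one-sided theory, Cauchy's estimate gives $M_d\le{\rm const}\cdot r^{-d}$. The multinomial theorem then turns (\ref{cyc}) into the stated bound on the exact terms.

\subsection{The genus expansion}

The expansion of a ratio of Gamma functions \cite{TE} gives
\[
\frac{\rho(\ep)}{\rho(\ep-\om)}\sim(\mu-\ep)^{-i\om}\sum_{l\ge0}p_l(\om)(\mu-\ep)^{-l},
\]
with polynomials $p_l$. It holds uniformly for $\ep$ in bounded complex sets, and so may be differentiated. After removing $\mu^{-i\om}$, the coefficient of $\mu^{-e}$ in $U$ is
\[
U_e(\ep)=\sum_{l=0}^ep_l(\om)\binom{-i\om-l}{e-l}(-\ep)^{e-l}.
\]
Thus $\pa^dU_e=0$ for $e<d$. For $e=d+j$ only the terms with $l\le j$ survive in $\pa^dU_e$, and
\[
\frac{|\pa^dU_{d+j}|}{d!}\le\sum_{l=0}^j|p_l(\om)|\,\Big|\binom{-i\om-l}{d+j-l}\Big|\binom{d+j-l}{d}\,|\ep|^{j-l}\le C_j(1+d)^{\Omega+2j}
\]
on the relevant interval. Here we used $|\binom{-i\om-l}N|\le\prod_{i=1}^N\big(1+\frac{\Omega+l}i\big)\le{\rm const}\cdot(1+N)^{\Omega+l}$.

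The coefficient $\CD_{g,d}$ is obtained by replacing the $i$-th function $U$ with $U_{e_i}$ and summing over $\sum_ie_i=d+2g-2+n$. In a nonzero term each $e_i$ is at least the number of differences applied to $U_{e_i}$. The excess is therefore at most $2g-1+n$. For given $(d_i)$ this leaves a number of choices for $(e_i)$ that is bounded independently of $d$, and each $M^{(i)}$ in (\ref{cyc}) is bounded by a fixed polynomial in $d$. Hence
\[
|\CD_{g,d}|\le{\rm poly}(d)\,\frac{(2nW\zeta)^d}{d!}.
\]
Bounding the polynomial by $C\,2^d$ gives (\ref{genus}). \hfill$\square$

\section{Proof of Theorem 4}

\subsection{Determinant formula}

On states of charge $Z$, dividing $\bR$ by $\bR(0)$ divides $S$ by $\bR(0)^Z$. We may thus assume $\bR(0)=1$. We need the following version of a standard formula (compare \cite{ABGK}).

\smallskip\noindent\textbf{Claim C1:} \emph{Let $\varphi$ be a matrix element between two Fock vectors, normalized to $\varphi(1)=1$. Suppose that it obeys Wick's theorem with $\varphi(\psi^\dagger[u]\psi[v])=v\cdot Gu$, and that $G-P$ is trace class. Then $\varphi(S)=\det(1+(G-P)V)$.}

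\smallskip\noindent\textbf{Proof:} Let $Q_n$ be finite rank orthogonal projections that commute with $P$ and increase to $1$, and put $V_n=Q_nVQ_n$. The operator $S_n=\;:\!\exp X[V_n]\!:$ is a polynomial in the fields, and Wick's theorem gives $\varphi(S_n)=\det(1+(G-P)V_n)$. It is also the second quantization of the contractions $1+V_n$ on particles and $1-V_n^{\rm T}$ on holes. Hence $S_n\to S$ strongly, while $(G-P)V_n\to(G-P)V$ in trace norm. \hfill$\square$

\smallskip
At finite $\La$ the coherent states in $\mathcal S_\La$ are Fock vectors. They obey Wick's theorem with $G=E_\La^\la PE_\La^{-\la}$, because commuting the exponentials past a field multiplies $\Psi^\pm(x)$ by $\hat E_\La(x)^{\mp\la}$. By \S\ref{ident}, physical $T,T'$ obey it with $G=E^1PE^{-1}$.

In both cases the symbol is real-analytic and nonzero on the circle $\mathbb R\cup\{\infty\}$. The commutator of $P$ with such a multiplier is a sum of two Hankel operators with analytic symbols, so $G-P$ is trace class. Claim C1 then gives (\ref{det}) at finite $\La$. It also gives (\ref{Smat}), once the limit has been established.

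\subsection{Removing the cutoff}

The function $V(\ep)/\ep$ is bounded. It therefore suffices to show that the operators
\[
Y_\La=(E_\La^\la PE_\La^{-\la}-P)\,\ep
\]
converge in trace norm and are uniformly bounded in that norm for $\la$ in compact sets. Vitali's theorem then gives locally uniform convergence of the determinants.

Let $\phi$ be the symbol of $E^\la_\La$ and put $[x]=(1+x^2)^{1/2}$. Then
\[
\phi(x)=\hat E(x)^\la\,e^{2i\la Z\arctan(x/\La)}.
\]
Since $Z=Z'$, the function $\log\hat E$ is bounded. Hence $|\pa^j\phi^{\pm1}(x)|\le C_j[x]^{-j}$, uniformly for $\La\ge1$ and bounded $\la$. In the $x$-representation $\ep=i\pa_x$, and $Y_\La$ has the kernel
\[
\frac1{2\pi}\,\pa_{x'}\eta(x,x'),\qquad\eta(x,x')=\frac{\phi(x)/\phi(x')-1}{x-x'}.
\]
We claim that
\begin{equation}\label{eta}
|\pa_{x'}^j\eta(x,x')|\le C_j\,[x']^{-j}\,\big([x]+[x']\big)^{-1}.
\end{equation}
For $|x-x'|\le[x']/2$, write the difference quotient of $\phi$ as an average of $\phi'$ over the segment from $x'$ to $x$, on which $[\,\cdot\,]$ is comparable to $[x']$. For $|x-x'|>[x']/2$, the distance $|x-x'|$ is comparable to $[x]+[x']$, and the Leibniz rule suffices.

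Now factorize
\[
Y_\La=\Big(Y_\La\,(1+\pa_x)\,[x]^{3/4}\Big)\Big([x]^{-3/4}(1+\pa_x)^{-1}\Big).
\]
The second factor is a fixed Hilbert-Schmidt operator. By (\ref{eta}) with $j=1,2$, the kernel of the first is bounded by $C[x']^{-1/4}([x]+[x'])^{-1}$, which is square integrable. This kernel converges pointwise as $\La\to\infty$. By dominated convergence the first factor converges in Hilbert-Schmidt norm, so $Y_\La$ converges in trace norm with the required uniform bound. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{T} J. Teschner, \emph{On tachyon condensation and open-closed duality in the $c=1$ string theory}, hep-th/0504043.

\bibitem{MV} J. McGreevy, H. Verlinde, \emph{Strings from tachyons}, hep-th/0304224.

\bibitem{KMS} I. R. Klebanov, J. Maldacena, N. Seiberg, \emph{D-brane decay in two-dimensional string theory}, hep-th/0305159.

\bibitem{MTV} J. McGreevy, J. Teschner, H. Verlinde, \emph{Classical and quantum D-branes in 2D string theory}, hep-th/0305194.

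\bibitem{GK} M. Gutperle, P. Kraus, \emph{D-brane dynamics in the $c=1$ matrix model}, hep-th/0308047.

\bibitem{BSVY} J. de Boer, A. Sinkovics, E. Verlinde, J.-T. Yee, \emph{String interactions in $c=1$ matrix model}, hep-th/0312135.

\bibitem{AJ} J. Ambj\o rn, R. A. Janik, \emph{The decay of quantum D-branes}, hep-th/0312163.

\bibitem{GIR} D. Gaiotto, N. Itzhaki, L. Rastelli, \emph{Closed strings as imaginary D-branes}, hep-th/0304192.

\bibitem{BR} O. Bergman, S. S. Razamat, \emph{Imaginary time D-branes to all orders}, hep-th/0402124.

\bibitem{BRY} B. Balthazar, V. A. Rodriguez, X. Yin, \emph{ZZ instantons and the non-perturbative dual of $c=1$ string theory}, arXiv:1907.07688.

\bibitem{Sen} A. Sen, \emph{Infrared finite semi-inclusive cross section in two dimensional type 0B string theory}, arXiv:2208.07385.

\bibitem{CER} S. Collier, L. Eberhardt, V. A. Rodriguez, \emph{$c=1$ strings as a matrix integral}, arXiv:2604.06301.

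\bibitem{CWYZ} S. Christian, Y. Wang, X. Yin, Y. Zhang, \emph{A sojourn through $c=1$ string theory}, arXiv:2611.03792.

\bibitem{AZ} A. Alexandrov, A. Zabrodin, \emph{Free fermions and tau-functions}, arXiv:1212.6049.

\bibitem{BMT} D. Buchholz, G. Mack, I. Todorov, \emph{The current algebra on the circle as a germ of local field theories}, Nucl. Phys. B Proc. Suppl. \textbf{5B} (1988) 20.

\bibitem{MPR} G. Moore, M. R. Plesser, S. Ramgoolam, \emph{Exact S-matrix for 2D string theory}, hep-th/9111035.

\bibitem{0B} T. Takayanagi, N. Toumbas, \emph{A matrix model dual of type 0B string theory in two dimensions}, hep-th/0307083; M. R. Douglas, I. R. Klebanov, D. Kutasov, J. Maldacena, E. Martinec, N. Seiberg, \emph{A new hat for the $c=1$ matrix model}, hep-th/0307195.

\bibitem{DRSVW} O. DeWolfe, R. Roiban, M. Spradlin, A. Volovich, J. Walcher, \emph{On the S-matrix of type 0 string theory}, hep-th/0309148.

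\bibitem{BO} A. Borodin, G. Olshanski, \emph{Distributions on partitions, point processes, and the hypergeometric kernel}, math/9904010.

\bibitem{TE} F. G. Tricomi, A. Erd\'elyi, \emph{The asymptotic expansion of a ratio of gamma functions}, Pacific J. Math. \textbf{1} (1951) 133.

\bibitem{ABGK} J. E. Avron, S. Bachmann, G. M. Graf, I. Klich, \emph{Fredholm determinants and the statistics of charge transport}, arXiv:0705.0099.

\end{thebibliography}
\end{document}
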